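\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of convergence rates\\ for the fractional Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bungert and del Teso showed that solutions of the fractional Dirichlet problem approach their local limit in $W^{s,2}(\R^d)$ at the rate $\sqrt{1-s}$. We give a short, elementary proof with explicit constants, valid for every $s\in(0,1)$. It consists of inserting a truncated ball average of the fractional solution into Dirichlet's principle and integrating over the radius. A second short argument improves the rate to the optimal order $1-s$, for Lipschitz domains and $C^{1,\alpha}$ boundary data, with no regularity assumption on the solutions.
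\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $s\in(0,1)$. This paper is about the distance between the solutions of the two problems
\begin{align}\label{eq:problems}
    \begin{dcases}
        (-\Delta)^s u_s = f_s &\text{in }\Omega,\\
        u_s = g &\text{in }\R^d\setminus\Omega,
    \end{dcases}
    \qquad\qquad
    \begin{dcases}
        -\Delta u = f &\text{in }\Omega,\\
        u = g &\text{on }\partial\Omega,
    \end{dcases}
\end{align}
where $u$ is extended by $g$ outside $\Omega$. We keep the normalization of \cite{BdT}: with $\omega_d$ the area of the unit sphere,
\[
    (-\Delta)^s\phi(x):=\frac{4d(1-s)}{\omega_d}\operatorname{P.V.}\int_{\R^d}\frac{\phi(x)-\phi(y)}{\abs{x-y}^{d+2s}}\dd y .
\]

The limit $s\uparrow1$ of the underlying energies was identified by Bourgain, Brezis and Mironescu \cite{BBM} and, in the sense of Gamma-convergence, by Ponce \cite{Ponce}. For convergence of the solutions see \cite{BH,Foghem}. Jarohs, Salda\~na and Weth \cite{JSW} obtained an asymptotic rate $1-s$ in $L^\infty$ for regular data. The first rate in the energy norm is due to Bungert and del Teso \cite{BdT}, whose main theorem says that
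\begin{align}\label{eq:rate}
    \norm{u-u_s}_{W^{s,2}(\R^d)}^2\leq C\left(1-s+\norm{f-f_s}_{L^1(\Omega)}\right)
\end{align}
when $g\equiv0$. We know of no other proof of this estimate. Among recent results for related problems, rates of order $1-s$ were found in \cite{BF} for a Cahn--Hilliard system with nonlocal Neumann conditions, and in \cite{DH} for the eigenvalues and the resolvent of the fractional logarithmic Laplacian on Lipschitz domains. Rates for models with a finite horizon are proved in \cite{HST}.

Our \textbf{aim is a short and self-contained proof of \eqref{eq:rate}}. In \cite{BdT} the function $u_s$ is convolved with a specially designed singular kernel and then interpolated with the boundary datum in a thin strip. Most of the work there goes into the energy cost of this interpolation and the tails of the kernel. We keep their idea of using a smoothed version of $u_s$ as a competitor for the local problem, and make two changes. First, we treat one interaction length $r$ at a time, so that a plain average over balls of radius $r$ does the smoothing. Second, we restore the boundary condition by truncating the \emph{values} of this average, with the classical truncation of Stampacchia \cite{Sta}. A truncation cannot increase the Dirichlet integral. Hence there is no boundary layer to estimate, no tail bound for a mollifier, and no parameter to optimize.

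This proof is complete at the end of Section~\ref{sec:main}. Section~\ref{sec:optimal} is a supplement, which treats non-zero boundary data and shows that the factor $1-s$ in \eqref{eq:rate} can be squared.

\subsection{Notation}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^d)$, extend $f$ and $f_s$ by zero, and omit the domain of integration when it is $\R^d$. The uniform probability measure on the unit sphere $\Sph$ is $\sigma$, and
\[
    \delta_h\phi:=\phi(\cdot+h)-\phi,\qquad
    [\phi]_{C^{0,\alpha}}:=\sup_{h\neq0}\frac{\norm{\delta_h\phi}_\infty}{\abs{h}^\alpha},\qquad
    P:=1+\diam\Omega .
\]
We set $\norm{g}_{C^{1,\alpha}}:=\norm{g}_\infty+\norm{\nabla g}_\infty+[\nabla g]_{C^{0,\alpha}}$. The bilinear form of $(-\Delta)^s$ is
\[
    \mathcal E_s(\phi,\psi):=\frac{2d(1-s)}{\omega_d}\iint\frac{(\phi(x)-\phi(y))(\psi(x)-\psi(y))}{\abs{x-y}^{d+2s}}\dd y\dd x .
\]
As in \cite{BdT}, we let $[\phi]_s^2:=\mathcal E_s(\phi,\phi)$ and $\norm{\phi}_{W^{s,2}(\R^d)}^2:=\norm{\phi}_2^2+[\phi]_s^2$.

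For $s\in(0,1]$, let $X^s(\Omega)$ consist of the functions in $W^{s,2}(\R^d)$ that vanish almost everywhere outside $\Omega$. Solutions of \eqref{eq:problems} are understood weakly: $u_s\in g+X^s(\Omega)$, $u\in g+X^1(\Omega)$, and
\begin{align}\label{eq:weak}
    \mathcal E_s(u_s,\phi)=\int f_s\phi\dd x\quad\forall\phi\in X^s(\Omega),\qquad
    \int\nabla u\cdot\nabla\phi\dd x=\int f\phi\dd x\quad\forall\phi\in X^1(\Omega).
\end{align}
If $g$ is bounded and Lipschitz, the integral $\mathcal E_s(u_s,\phi)$ converges absolutely without any decay of $g$, because only pairs with $x\in\Omega$ or $y\in\Omega$ contribute.

\subsection{Main results}

The first statement is the main theorem of Bungert and del Teso \cite[Theorem~1]{BdT}, with an explicit constant.

\begin{theorem}[Convergence rate for zero boundary data]\label{thm:main}
Let $s\in(0,1)$, $f,f_s\in L^\infty(\Omega)$ and $g\equiv0$. Let $u_s$ and $u$ solve \eqref{eq:problems}, with $[u_s]_{C^{0,s}}<\infty$. Then
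\begin{align}\label{eq:explicit}
    \norm{u-u_s}_{W^{s,2}(\R^d)}^2\leq(1+P^2)\left[(1-s)\Big(16\norm{f}_1[u_s]_{C^{0,s}}+\frac{8d}{s}\norm{u}_2^2\Big)+4P^2\norm{f-f_s}_2^2\right].
\end{align}
In particular, \eqref{eq:rate} holds with
\begin{align}\label{eq:constant}
    C=K(\Omega,d,u,f)\left(s^{-1}+[u_s]_{C^{0,s}}+\norm{f_s}_\infty\right).
\end{align}
\end{theorem}

\begin{remark}[Comparison of the constants]\label{rem:constant}
The constant displayed in \cite[Theorem~1]{BdT} is
\[
    K(\Omega,d,u,f)\left(\norm{u_s}_{C^{0,s}}+\norm{u_s}_{C^{0,s}}^2+\norm{f_s}_\infty\right).
\]
It too is finite only if $u_s\in C^{0,s}(\R^d)$, which is the case under an exterior ball condition \cite{RS}. We do not need the quadratic term. The term $s^{-1}$ in \eqref{eq:constant} is not a loss. It occurs in the proof in \cite[Section~4.2]{BdT} as $\frac{2d}{s}\norm{u}_2^2(1-s)$, although the statement does not record it, and the estimate is false without it (see Appendix~\ref{sec:examples}).

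Near the limit this term can be absorbed. If $f\neq0$, $s\geq\frac12$ and $\norm{f-f_s}_1\leq\frac12\norm{f}_1$, then $s^{-1}\leq4\abs{\Omega}\norm{f_s}_\infty/\norm{f}_1$, and we recover the displayed form.
\end{remark}

The second statement dispenses with the H\"older norm and doubles the order of convergence.

\begin{theorem}[Optimal convergence rate for $C^{1,\alpha}$ boundary data]\label{thm:optimal}
Let $s\in(0,1)$, $f,f_s\in L^2(\Omega)$ and $g\in C^{1,\alpha}(\R^d)$ with $\alpha\in(0,1]$. Then the solutions of \eqref{eq:problems} satisfy
\[
    \norm{u-u_s}_{W^{s,2}(\R^d)}\leq C(\Omega,d)\left(\frac{1-s}{\alpha\sqrt s}\big(\norm{f}_2+\norm{g}_{C^{1,\alpha}}\big)+\norm{f-f_s}_2\right).
\]
\end{theorem}

\begin{remark}[Consequences]
For $g\equiv0$, Theorem~\ref{thm:optimal} shows that $[u_s]_{C^{0,s}}$ may be deleted from \eqref{eq:constant} on every bounded Lipschitz domain. For $g\not\equiv0$ it improves the rates $\sqrt{1-s}$ and $\sqrt{(1-s)\abs{\log(1-s)}}$ of \cite[Corollary~1.1 and Theorem~2]{BdT} as $s\uparrow 1$, under weaker hypotheses. In particular the order $\sqrt{1-s}$, which was expected to be sharp in \cite{BH,BdT}, is not. The order $1-s$ is attained in a ball (see Appendix~\ref{sec:examples}).
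\end{remark}

\subsection{Outlook}

We leave two questions open.
\begin{itemize}
    \item \textbf{Rough domains:} With solutions defined by \eqref{eq:weak}, the proof of Theorem~\ref{thm:main} works in any bounded open set. We do not know how far the Lipschitz condition in Theorem~\ref{thm:optimal} can be relaxed.
    \item \textbf{Other exponents:} Truncation also decreases the $p$-Dirichlet integral. However, our proof of Lemma~\ref{lem:scale}\,\ref{it:average} with constant one uses $p=2$.
\end{itemize}

\section{Variational setting: Energies at a fixed scale}\label{sec:scale}

Following \cite{BBM}, we write the fractional energy in polar coordinates. For $r>0$ define
\[
    E_r(\phi,\psi):=\frac{d}{r^2}\int_\Sph\int\delta_{r\theta}\phi\;\delta_{r\theta}\psi\dd x\dd\sigma(\theta),\qquad E_r(\phi):=E_r(\phi,\phi).
\]
The substitution $y=x+r\theta$ gives
\begin{align}\label{eq:polar}
    \mathcal E_s(\phi,\psi)=\int_0^\infty E_r(\phi,\psi)\dd\mu_s(r),\qquad \dd\mu_s(r):=(2-2s)\,r^{1-2s}\dd r .
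\end{align}
The measure $\mu_s$ carries all the dependence on $s$, and
\begin{align}\label{eq:moments}
    \int_0^1\dd\mu_s=1,\qquad
    \int_0^1r^s\dd\mu_s=\frac{2-2s}{2-s}\leq2(1-s),\qquad
    \int_1^\infty r^{-2}\dd\mu_s=\frac{1-s}{s}.
\end{align}
Let $A_r\phi(x)$ be the mean value of $\phi$ on the ball $B_r(x)$. Parts \ref{it:upper} and \ref{it:average} of the next lemma are single-scale versions of \cite[Propositions~2.1 and~3.3]{BdT}; see also \cite{BIK}. Indeed, the operator $I_s^0$ of \cite{BdT} equals $\int_0^1A_r\dd\mu_s(r)$.

\begin{lemma}\label{lem:scale}
Let $r>0$ and $\phi\in L^2(\R^d)$.
\begin{enumerate}[\rm(a)]
    \item\label{it:upper} $E_r(\phi)\leq4dr^{-2}\norm{\phi}_2^2$. If $\phi\in W^{1,2}(\R^d)$, then also $E_r(\phi)\leq\norm{\nabla\phi}_2^2$.
    \item\label{it:average} $A_r\phi\in W^{1,2}(\R^d)$ and $\norm{\nabla A_r\phi}_2^2\leq E_r(\phi)$.
    \item\label{it:poincare} If $\phi\in X^s(\Omega)$, then $\norm{\phi}_2\leq P[\phi]_s$.
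\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity $d\int_\Sph(\xi\cdot\theta)^2\dd\sigma(\theta)=\abs{\xi}^2$. Part \ref{it:upper} follows from it and from the bounds $\norm{\delta_{r\theta}\phi}_2\leq2\norm{\phi}_2$ and $\norm{\delta_{r\theta}\phi}_2\leq r\norm{\theta\cdot\nabla\phi}_2$.

For \ref{it:average}, the divergence theorem and $\int_\Sph\theta\dd\sigma=0$ give
\begin{align}\label{eq:gradient}
    \nabla A_r\phi(x)=\frac dr\int_\Sph\phi(x+r\theta)\,\theta\dd\sigma(\theta)=\frac dr\int_\Sph\delta_{r\theta}\phi(x)\,\theta\dd\sigma(\theta),
\end{align}
first for $\phi\in C_c^\infty(\R^d)$ and then, by density, for $\phi\in L^2(\R^d)$. By the Cauchy--Schwarz inequality, $\abs{\xi\cdot\nabla A_r\phi(x)}^2\leq dr^{-2}\int_\Sph\abs{\delta_{r\theta}\phi(x)}^2\dd\sigma$ for every unit vector $\xi$. Maximize over $\xi$ and integrate in $x$.

For \ref{it:poincare}, let $r<1$ and pick an integer $n$ with $\diam\Omega<nr\leq P$. Then $\phi$ and $\phi(\cdot+nr\theta)$ have disjoint supports, so
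\[
    \norm{\phi}_2\leq\norm{\delta_{nr\theta}\phi}_2\leq n\norm{\delta_{r\theta}\phi}_2\leq\frac Pr\norm{\delta_{r\theta}\phi}_2 .
\]
Hence $\norm{\phi}_2^2\leq P^2E_r(\phi)$. Integrate this over $(0,1)$ against $\mu_s$.
\end{proof}

By \ref{it:upper} and \eqref{eq:moments} we have $X^1(\Omega)\subset X^s(\Omega)$. The error $e:=u-u_s$ therefore belongs to $X^s(\Omega)$.

\section{Convergence rate by truncation}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1:} We compare $u$ and $u_s$ at a fixed scale $r\in(0,1)$. Put $\tau:=[u_s]_{C^{0,s}}\,r^s$, so that $\abs{A_ru_s-u_s}\leq\tau$, and define
\[
    w:=\sign(A_ru_s)\,\big(\abs{A_ru_s}-\tau\big)_+ .
\]
Outside $\Omega$ we have $u_s=0$, hence $\abs{A_ru_s}\leq\tau$ and $w=0$. Together with the chain rule this shows
\[
    w\in X^1(\Omega),\qquad\abs{\nabla w}\leq\abs{\nabla A_ru_s},\qquad\abs{w-u_s}\leq2\tau .
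\]
By Dirichlet's principle, $u$ minimizes $\norm{\nabla\phi}_2^2-2\int f\phi\dd x$ over $X^1(\Omega)$. With Lemma~\ref{lem:scale}\,\ref{it:upper} and \ref{it:average} we get
\begin{align}\label{eq:key}
    E_r(u)\leq\norm{\nabla u}_2^2\leq\norm{\nabla w}_2^2+2\int f(u-w)\dd x
    \leq E_r(u_s)+2\int fe\dd x+4\norm{f}_1[u_s]_{C^{0,s}}\,r^s .
\end{align}

\textbf{Step 2:} We integrate $E_r(u)-E_r(u_s)$ against $\mu_s$. For $r<1$ we use \eqref{eq:key}, and for $r\geq1$ the upper bound $4dr^{-2}\norm{u}_2^2$. By \eqref{eq:polar} and \eqref{eq:moments},
\[
    [u]_s^2-[u_s]_s^2\leq2\int fe\dd x+R,\qquad
    R:=(1-s)\Big(8\norm{f}_1[u_s]_{C^{0,s}}+\frac{4d}{s}\norm{u}_2^2\Big).
\]
By \eqref{eq:weak}, the left hand side equals $[e]_s^2+2\mathcal E_s(u_s,e)=[e]_s^2+2\int f_se\dd x$. Lemma~\ref{lem:scale}\,\ref{it:poincare} and Young's inequality now give
\[
    [e]_s^2\leq R+2\int(f-f_s)e\dd x\leq R+2P^2\norm{f-f_s}_2^2+\frac12[e]_s^2 .
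\]
Since $\norm{e}_{W^{s,2}(\R^d)}^2\leq(1+P^2)[e]_s^2$, this proves \eqref{eq:explicit}. Finally, \eqref{eq:constant} follows from $\norm{f-f_s}_2^2\leq(\norm{f}_\infty+\norm{f_s}_\infty)\norm{f-f_s}_1$.
\end{proof}

\section{The optimal convergence rate}\label{sec:optimal}

To prove Theorem~\ref{thm:optimal} we estimate the residual of $u$ in the fractional equation, again scale by scale. Residual estimates are a standard route to energy-norm errors, and are used for a fixed horizon in \cite{HST}. In this section
\[
    M:=\norm{f}_2+\norm{g}_{C^{1,\alpha}},
\]
and $C$ denotes constants that depend only on $\Omega$ and $d$.

\subsection{Translations and enlarged domains}

We start with a familiar translation estimate, keeping track of the dependence on $s$.

\begin{lemma}\label{lem:translation}
For $\phi\in W^{s,2}(\R^d)$ and $h\in\R^d$ we have $\norm{\delta_h\phi}_2\leq4\sqrt s\,\abs{h}^s[\phi]_s$.
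\end{lemma}

\begin{proof}
By Plancherel's theorem,
\[
    \norm{\delta_h\phi}_2^2=\int2(1-\cos(h\cdot\xi))\abs{\hat\phi}^2\dd\xi\leq4\abs{h}^{2s}\int\abs{\xi}^{2s}\abs{\hat\phi}^2\dd\xi .
\]
Inserting the equality into \eqref{eq:polar} gives $[\phi]_s^2=\kappa_s\int\abs{\xi}^{2s}\abs{\hat\phi}^2\dd\xi$ with
\[
    \kappa_s=4(1-s)\Big(d\int_\Sph\abs{\theta_1}^{2s}\dd\sigma\Big)\int_0^\infty\frac{1-\cos t}{t^{1+2s}}\dd t .
\]
The bracket is at least $1$, because $\abs{\theta_1}^{2s}\geq\theta_1^2$. Integration by parts and the inequality $t-\sin t\geq\frac17\min\{t,t^3\}$ yield
\[
    \int_0^\infty\frac{1-\cos t}{t^{1+2s}}\dd t=(1+2s)\int_0^\infty\frac{t-\sin t}{t^{2+2s}}\dd t\geq\frac1{14s(1-s)} .
\]
Thus $4/\kappa_s\leq14s$.
\end{proof}

For $r\in(0,1)$ let $\Omega_r:=\Omega+B_r$, and let $U_r\in g+X^1(\Omega_r)$ solve the local problem in \eqref{eq:weak} with $\Omega_r$ in place of $\Omega$. The next lemma is a domain perturbation estimate of the kind proved by Savar\'e and Schimperna \cite{SS}. We include a proof, which uses Savar\'e's local translations \cite{Sav}.

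\begin{lemma}\label{lem:domain}
We have $\norm{u-g}_2\leq CM$, and $\norm{\nabla(u-U_r)}_2\leq CMr^{\alpha/2}$ for all $r\in(0,1)$.
\end{lemma}

\begin{proof}
The functions $v_0:=u-g$ and $v:=U_r-g$ minimize
\[
    F(\phi):=\norm{\nabla\phi}_2^2+2\int(\nabla g\cdot\nabla\phi-f\phi)\dd x
\]
over $X^1(\Omega)$ and over the larger space $X^1(\Omega_r)$, respectively. Comparison with $F(0)=0$ and Poincar\'e's inequality bound both $W^{1,2}$-norms by $CM$. This proves the first claim, and it allows us to assume that $r$ is small, depending on $\Omega$. Since $F$ is quadratic and minimal at $v$,
\[
    \norm{\nabla(u-U_r)}_2^2=F(v_0)-F(v).
\]
It thus suffices to find $w\in X^1(\Omega)$ with $F(w)\leq F(v)+CM^2r^\alpha$.

Near a boundary point, and in suitable coordinates, $\Omega$ is the set $\{x_d<\gamma(x')\}$ for an $L$-Lipschitz function $\gamma$. Let $a:=(0,\dots,0,1+L)$. For $x\notin\Omega$ in a smaller neighbourhood and for small $r$, the ball $B_r(x+ra)$ lies above the graph, so $x+ra\notin\Omega_r$. Cover $\partial\Omega$ by finitely many such neighbourhoods $V_1,\dots,V_N$, with vectors $a_1,\dots,a_N$. Choose $0\leq\zeta_j\in C_c^\infty(V_j)$ whose sum is at most $1$ and equals $1$ near $\partial\Omega$. With $\zeta_0:=1-\sum_{j\geq1}\zeta_j$ and $a_0:=0$, set
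\[
    w:=\sum_{j=0}^N\zeta_j\,v(\cdot+ra_j).
\]
For small $r$ each summand vanishes outside $\Omega$, so $w\in X^1(\Omega)$. Because $\sum_j\zeta_j=1$,
\[
    w-v=\sum_j\zeta_j\,\delta_{ra_j}v,\qquad
    \nabla w-G=\sum_j\nabla\zeta_j\,\delta_{ra_j}v,\qquad\text{where }G:=\sum_j\zeta_j\nabla v(\cdot+ra_j).
\]
Both differences are supported in a fixed ball and have $L^2$-norm at most $CMr$. Convexity of the square and a change of variables give
\begin{align*}
    \norm{G}_2^2&\leq\int\sum_j\zeta_j(x-ra_j)\abs{\nabla v(x)}^2\dd x\leq\norm{\nabla v}_2^2+CM^2r,\\
    \int\nabla g\cdot G\dd x&=\int\sum_j(\zeta_j\nabla g)(x-ra_j)\cdot\nabla v(x)\dd x\leq\int\nabla g\cdot\nabla v\dd x+CM^2r^\alpha .
\end{align*}
Together these bounds show that $F(w)\leq F(v)+CM^2r^\alpha$.
\end{proof}

\subsection{Proof of the optimal rate}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\textbf{Step 1:} We derive a weak form of the classical mean value formula. Let $U\in W^{1,2}_{\rm loc}(\R^d)$. Since $e$ has compact support, a change of variables and the symmetry $\theta\mapsto-\theta$ give
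\begin{align}\label{eq:onesided}
    E_r(U,e)=\frac{2d}{r^2}\int_\Sph\int_\Omega\big(U(x)-U(x-r\theta)\big)e(x)\dd x\dd\sigma(\theta).
\end{align}
Write $U(x)-U(x-r\theta)=\int_0^r\nabla U(x-t\theta)\cdot\theta\dd t$, substitute $y=x-t\theta$, and use \eqref{eq:gradient}. The result is
\begin{align}\label{eq:meanvalue}
    E_r(U,e)=\frac2{r^2}\int_0^rt\int\nabla U\cdot\nabla A_te\dd y\dd t .
\end{align}

\textbf{Step 2:} Let $r<1$. For $t\leq r$ we have $A_te\in X^1(\Omega_r)$. So for $U=U_r$ the inner integral in \eqref{eq:meanvalue} equals $\int fA_te\dd y$, and Lemma~\ref{lem:translation} gives
\[
    \Big|E_r(U_r,e)-\int fe\dd x\Big|\leq\norm{f}_2\sup_{\abs h\leq r}\norm{\delta_he}_2\leq4Mr^s[e]_s .
\]
By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:scale}\,\ref{it:upper}, \ref{lem:translation} and~\ref{lem:domain},
\[
    \abs{E_r(u-U_r,e)}\leq\norm{\nabla(u-U_r)}_2\,E_r(e)^{1/2}\leq CMr^{\alpha/2+s-1}[e]_s .
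\]
Adding the two bounds, we obtain
\begin{align}\label{eq:small}
    \Big|E_r(u,e)-\int fe\dd x\Big|\leq CMr^{\alpha/2+s-1}[e]_s,\qquad r<1 .
\end{align}

\textbf{Step 3:} Lemma~\ref{lem:translation} with $\abs h=P$ gives $\norm{e}_2\leq\norm{\delta_he}_2\leq4P\sqrt s\,[e]_s$. Every translate of $u$ has $L^2(\Omega)$-norm at most $\norm{u-g}_2+\abs{\Omega}^{1/2}\norm{g}_\infty\leq CM$. Hence \eqref{eq:onesided} implies
\begin{align}\label{eq:large}
    \abs{E_r(u,e)}\leq CM\sqrt s\,r^{-2}[e]_s .
\end{align}
By \eqref{eq:weak} we have $[e]_s^2=\mathcal E_s(u,e)-\int f_se\dd x$. Using \eqref{eq:polar}, \eqref{eq:moments}, \eqref{eq:small} and \eqref{eq:large}, we conclude that
\begin{align*}
    [e]_s^2&=\int_0^1\Big(E_r(u,e)-\int fe\dd x\Big)\dd\mu_s+\int_1^\infty E_r(u,e)\dd\mu_s+\int(f-f_s)e\dd x\\
    &\leq\left(CM\frac{2-2s}{1-s+\alpha/2}+CM\frac{1-s}{\sqrt s}+P\norm{f-f_s}_2\right)[e]_s .
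\end{align*}
This bounds $[e]_s$ as claimed, and Lemma~\ref{lem:scale}\,\ref{it:poincare} bounds $\norm{e}_2$.
\end{proof}

\appendix

\section{Sharpness of the estimates}\label{sec:examples}

\textbf{The term $s^{-1}$.} Take $g\equiv0$, $f\neq0$ and $f_s=0$. Then $u_s=0$, so the other two terms in \eqref{eq:constant} vanish. For $r\geq P$ the functions $u$ and $u(\cdot+r\theta)$ have disjoint supports, so $E_r(u)=2dr^{-2}\norm{u}_2^2$. By \eqref{eq:polar},
\[
    [u-u_s]_s^2\geq2d\,P^{-2s}\,\frac{1-s}{s}\,\norm{u}_2^2>0 .
\]
Thus the constant in \eqref{eq:rate} must contain a term of order $s^{-1}$.

\medskip
\noindent\textbf{The order $1-s$.} Take $\Omega=B_1$, $g\equiv0$ and $f=f_s=1$. In our normalization, Getoor's formula \cite{Getoor} for the solution reads
\[
    u_s(x)=\frac{\sin(\pi s)}{\pi(1-s)}\cdot\frac{(1-\abs x^2)_+^s}{2d},\qquad\text{while}\qquad u(x)=\frac{(1-\abs x^2)_+}{2d}.
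\]
The first factor in $u_s$ is $1+O((1-s)^2)$. Therefore
\[
    \lim_{s\uparrow1}\frac{u_s(x)-u(x)}{1-s}=-u(x)\log(1-\abs x^2),\qquad x\in B_1,
\]
and Fatou's lemma gives $\liminf_{s\uparrow1}\norm{u-u_s}_2/(1-s)>0$. So the rate in Theorem~\ref{thm:optimal} cannot be improved, even in $L^2$.

\end{document}
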